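# A SHORT PROOF OF THE LAW OF LARGE NUMBERS FOR EPIDEMIC MODELS WITH COUNTABLY MANY TYPES

Claude

*Autonomous unpublished manuscript*

Barbour and Luczak (2008) showed that a stochastic epidemic model, in which hosts are classified by parasite load, stays close in the $\ell_1$-norm to the solution of an infinite system of differential equations. We give a short proof of their theorem, under the same assumptions and with a slightly smaller error. The proof rests on a single supermartingale. It needs no auxiliary particle system, no coupling and no moment bounds for the random parasite loads.

*AMS subject classifications.* 92D30, 60J27, 60B12.

*Key words and phrases.* Host–parasite models, countably many types, law of large numbers, exponential supermartingale.

**1. Introduction.** In the models of parasitic infection studied by Barbour and Kafetzaki (1993) and Luchsinger (2001a, 2001b), the type of a host is its parasite load. There are then infinitely many types, and the rate at which a host changes type is unbounded. Both features obstruct the classical approximation of a large population by differential equations, for which see Kurtz (1970) or Darling and Norris (2008).

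Barbour and Luczak (2008) overcame these difficulties for a general class of models, assuming only first moment conditions on the loads. For a population of initial size $N$, their Theorem 3.1 bounds the $\ell_1$-error by $O(N^{-1/2}\log^{3/2}N)$, uniformly on finite time intervals, outside an event of probability $O(N^{-1/2})$. They construct a time inhomogeneous system of independent hosts, estimate its first moment, identify its mean and prove that it is concentrated. They then couple it to the original process. Barbour and Luczak (2012) gave a direct argument, based on variation of constants, which applies to many more models and gives an error of order $N^{-1/2}\sqrt{\log N}$ in a weighted norm. However, it needs a priori bounds on higher moments of the random process. These require stronger assumptions on the initial state and on the infection distributions, so that the earlier theorem is not recovered.

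In this paper we prove the theorem of 2008 directly, under its original assumptions. There are two observations. First, if a solution of the backward equation for a single host is multiplied over all the hosts present, then the unbounded rates cancel exactly from the drift of the product. Second, the Chernoff bound that results can be centered at the deterministic solution, at a cost which Gronwall's inequality absorbs. Hence the only first moment that enters is that of the deterministic solution.

The closest earlier argument is that of Barbour and Luczak (2012), who already combine the integral equation, exponential martingales for the leading coordinates and Gronwall's inequality. The treatment of the differential equations and the use of a fine time grid follow Barbour and Luczak (2008), although no result of either paper is assumed. Products over particles are a familiar source of martingales for branching processes; see, for example, McKean (1975).

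The model is described in Section 2. The main result, Theorem 3.1, is stated in Section 3, where the deterministic solution is constructed. We bound the error at a fixed time in Section 4, and uniformly in time in Section 5. Section 6 contains two examples.

**2. The model.** Let $\mathcal X$ be the countable set of finitely supported sequences $\xi=(\xi^i,\ i\ge0)$ of nonnegative integers, where $\xi^i$ counts the hosts with $i$ parasites. We adjoin a state $\Delta$, to which hosts go when they die and from which new hosts arrive, and write $E:=\mathbb Z_+\cup\{\Delta\}$. Let $e(i)$ be the $i$th coordinate vector, with $e(\Delta):=0$. For a row vector $v=(v^i,\ i\ge 0)$, set
$$\|v\|_{1a}:=\sum_{i\ge0}(i+1)^a|v^i|,\quad a\in\{0,1\};\qquad v[S]:=\sum_{i\in S}v^i,\quad S\subset\mathbb Z_+ .$$
Thus $\|\cdot\|_{10}=\|\cdot\|_1$ is the usual $\ell_1$-norm. The Banach space with norm $\|\cdot\|_{11}$ is denoted by $\ell_{11}$, and $|v|$ is the vector with components $|v^i|$.

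The Markov process $X_N$ on $\mathcal X$ starts from a fixed state with $N$ hosts, and has transitions
$$\begin{aligned}
\xi&\to\xi+e(j)-e(i)&&\text{at rate }\ \xi^i\{\bar\alpha_{ij}+\alpha_{ij}(N^{-1}\xi)\},&& i\ge0,\ j\in E\setminus\{i\};\\
\xi&\to\xi+e(j)&&\text{at rate }\ N\alpha_{\Delta j}(N^{-1}\xi),&& j\ge0,
\end{aligned}$$
all the coefficients being nonnegative. Barbour and Luczak (2008) write $\bar\delta_i$, $\delta_i$ and $\beta_j$ for our $\bar\alpha_{i\Delta}$, $\alpha_{i\Delta}$ and $\alpha_{\Delta j}$.

Put $q_i:=\sum_{j\in E\setminus\{i\}}\bar\alpha_{ij}$ and $\bar\alpha_{ii}:=-q_i$. The Markov chain $W$ on $E$ with rates $\bar\alpha$, absorbed at $\Delta$, is assumed to be nonexplosive. Its transition probabilities form the substochastic matrices $P(t)=(p_{ij}(t),\ i,j\ge0)$, which satisfy Kolmogorov's backward and forward equations [Norris (1997), Section 2.8]. We assume that, for some $w\ge0$ and $m_1,m_2\ge1$,
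$$\sum_{j\ge0}(j+1)p_{ij}(t)\le(i+1)e^{wt},\qquad i\ge0,\ t\ge0;\tag{2.1}$$
$$q_i\le m_1(i+1)^{m_2},\quad i\ge0;\qquad\quad \sup_{l\ge0}|\bar\alpha_{lj}|<\infty,\quad j\ge0.\tag{2.2}$$

For the state-dependent rates, let $\nu_i:=i+1$ and $\nu_\Delta:=1$. We assume that there is a finite nondecreasing function $c$ such that, for all $i\in E$, $a\in\{0,1\}$ and $v,v'\in\ell_{11}$,
$$\sum_{j\in E\setminus\{i\}}\nu_j^a\,\alpha_{ij}(0)\le c(0)\,\nu_i^a,\tag{2.3}$$
$$\sum_{j\in E\setminus\{i\}}\nu_j^a\,|\alpha_{ij}(v)-\alpha_{ij}(v')|\le c(\|v\|_{11}\wedge\|v'\|_{11})\,\nu_i^a\,\|v-v'\|_{1a}.\tag{2.4}$$
Rates given only for $v\ge0$ are extended by evaluating them at the positive part of $v$, which preserves (2.4).

These are the assumptions of Barbour and Luczak (2008), with the constants merged. Our (2.1) and (2.2) are their (2.3)–(2.5). Our (2.3) and (2.4) collect their (2.7)–(2.9), (2.13) and (2.14) when $i\ge0$, and their (2.10)–(2.12) when $i=\Delta$.

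Two immediate consequences are that
$$\|vP(t)\|_1\le\|v\|_1,\qquad \|vP(t)\|_{11}\le e^{wt}\|v\|_{11},\tag{2.5}$$
and, taking $v'=0$ in (2.4), that
$$\sum_{j\in E\setminus\{i\}}\nu_j^a\,\alpha_{ij}(v)\le c(0)\,\nu_i^a\,(1+\|v\|_{1a}).\tag{2.6}$$

Now define $R_{ij}(v):=v^i\alpha_{ij}(v)$, with the convention $v^\Delta:=1$. The state-dependent transitions from $i$ to $j$ then occur at rate $NR_{ij}(N^{-1}\xi)$. With sums running over ordered pairs of distinct elements of $E$, set
$$\begin{aligned}
F(v)&:=\sum_{i,j}R_{ij}(v)\{e(j)-e(i)\},\\
\rho(v)&:=\sum_{i,j}|R_{ij}(v)|\{e(i)+e(j)\},\\
\rho(v,v')&:=\sum_{i,j}|R_{ij}(v)-R_{ij}(v')|\{e(i)+e(j)\}.
\end{aligned}$$
Componentwise, we have $|F(v)|\le\rho(v)$ and $|F(v)-F(v')|\le\rho(v,v')$.

LEMMA 2.1. *For $M>0$, let $L:=4c(M)(1+M)^2$. If $a\in\{0,1\}$ and $v,v'\in\ell_{11}$ satisfy $\|v\|_{1a}\le M$ and $\|v'\|_{11}\le M$, then*
$$\|\rho(v)\|_{1a}\le L,\qquad \|\rho(v,v')\|_{1a}\le L\|v-v'\|_{1a}.$$

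PROOF. We have $\|e(i)+e(j)\|_{1a}\le\nu_i^a+\nu_j^a$. Inequalities (2.4) and (2.6) remain true with $\nu_i^a+\nu_j^a$ in place of $\nu_j^a$ if their right-hand sides are doubled, the extra term being covered by the case $a=0$. Since $\sum_{i\in E}\nu_i^a|v^i|\le1+M$, the first bound follows from (2.6). For the second, write
$$R_{ij}(v)-R_{ij}(v')=v^i\{\alpha_{ij}(v)-\alpha_{ij}(v')\}+(v^i-v'^i)\alpha_{ij}(v'),$$
where the last term vanishes for $i=\Delta$. By (2.4) and (2.6), respectively, each term contributes at most $2c(M)(1+M)\|v-v'\|_{1a}$. □

Note that, when $a=0$, no bound on $\|v\|_{11}$ is required.

REMARK. The process $X_N$ does not explode. It can be built by letting the hosts move as independent copies of $W$, interrupted by the state-dependent transitions. Since $W$ is nonexplosive, an explosion would need infinitely many interruptions in finite time. By (2.6), new hosts arrive at rate at most $c(0)(N+\|X_N\|_1)$. Hence $\|X_N\|_1$ is dominated by a linear birth process with immigration, and is a.s. bounded on bounded time intervals. So is the total rate of interruptions, which is at most $c(0)N^{-1}(N+\|X_N\|_1)^2$, and the claim follows.

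**3. The deterministic equations.** The drift of $N^{-1}X_N$ leads to the system
$$\frac{dx^j(t)}{dt}=\sum_{l\ge0}x^l(t)\bar\alpha_{lj}+F^j(x(t)),\qquad j\ge0.\tag{3.1}$$
As in Barbour and Luczak (2008), the solution in $\ell_{11}$ is defined to be the mild solution, that is, the continuous $\ell_{11}$-valued function satisfying
$$x(t)=x(0)P(t)+\int_0^tF(x(s))P(t-s)\,ds.\tag{3.2}$$
We check below that it exists, is unique and satisfies (3.1) in the classical sense.

THEOREM 3.1. *Assume (2.1)–(2.4), and let $\|N^{-1}X_N(0)-x_0\|_{11}\to0$ for some $x_0\in\ell_{11}$. Let $[0,t_{\max})$ be the maximal interval of existence of the solution $x$ starting at $x_0$, and fix $T<t_{\max}$ and $r>0$. Then the solution $x_N$ starting at $N^{-1}X_N(0)$ exists on $[0,T]$ for all large $N$, and there is a constant $K=K(T,r)$ such that*
$$\mathbf P\Big[\sup_{0\le t\le T}\|N^{-1}X_N(t)-x_N(t)\|_1>KN^{-1/2}\log N\Big]=O(N^{-r}).$$

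The case $r=1/2$ implies Theorem 3.1 of Barbour and Luczak (2008).

We use the following standard result [Pazy (1983), Chapter 6, Theorem 1.4]. If $P$ is a strongly continuous semigroup on a Banach space, and $F$ is Lipschitz on bounded sets, then (3.2) has a unique continuous solution on a maximal interval for each initial value. If that interval is bounded, the norm of the solution tends to infinity at its end.

LEMMA 3.2. *Every initial value in $\ell_{11}$ gives a unique maximal solution of (3.2), whose coordinates are continuously differentiable and satisfy (3.1). In the setting of Theorem 3.1, let $M:=2+\sup_{t\le T}\|x(t)\|_{11}$, and let $L$ be as in Lemma 2.1. Then, for all large $N$, the solution $x_N$ exists on $[0,T]$, and*
$$\|x_N(t)\|_{11}\le M-1,\qquad 0\le t\le T;\tag{3.3}$$
$$\|x_N(t)-x_N(s)\|_1\le2M\{m_1(t-s)\}^{1/m_2}+L(t-s),\qquad0\le s\le t\le T.\tag{3.4}$$

PROOF. By (2.1),
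$$\|e(i)P(t)-e(i)\|_{11}\le(i+1)\{e^{wt}+1-2p_{ii}(t)\}\to0\qquad\text{as }t\downarrow0.$$
Finitely supported vectors are dense, so (2.5) shows that $P$ is strongly continuous on $\ell_{11}$. By Lemma 2.1, $F$ is Lipschitz on bounded subsets of $\ell_{11}$. This gives existence and uniqueness.

By (2.2), $A_j(v):=\sum_lv^l\bar\alpha_{lj}$ is a bounded linear functional on $\ell_1$, and the forward equations give $(vP(t))^j=v^j+\int_0^tA_j(vP(s))\,ds$. Substituting this in (3.2) and changing the order of integration, we obtain
$$x^j(t)=x^j(0)+\int_0^t\{A_j(x(s))+F^j(x(s))\}\,ds.$$
The integrand is continuous, so (3.1) holds.

As long as $t\le T$ and $\|x_N\|_{11}$ has not exceeded $M$, it follows from (3.2), (2.5), Lemma 2.1 and Gronwall's inequality that
$$\|x_N(t)-x(t)\|_{11}\le e^{(w+L)t}\|x_N(0)-x_0\|_{11}.$$
For large $N$, the right-hand side is at most $1$ throughout $[0,T]$. Hence $\|x_N\|_{11}$ cannot reach $M$ by time $T$, so $x_N$ exists on $[0,T]$ and satisfies (3.3).

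Finally, by (2.2),
$$\|e(i)P(h)-e(i)\|_1\le2\{1-p_{ii}(h)\}\le2\min\{1,q_ih\}\le2(m_1h)^{1/m_2}(i+1).$$
Restarting (3.2) at time $s$, and using $\|F(x_N)\|_1\le L$, gives (3.4). □

**4. The approximation at a fixed time.** From now on, $N$ is large enough for Lemma 3.2 to apply. We write
$$y(t):=N^{-1}X_N(t),\qquad\varepsilon(t):=\|y(t)-x_N(t)\|_1,$$
and, for $t\le T$, we define the nonnegative vectors
$$B(t):=|x_N(t)|+\int_0^t\rho(x_N(s))P(t-s)\,ds,\qquad D(t):=\int_0^t\rho(y(s),x_N(s))P(t-s)\,ds.$$
The vector $B(t)$ is deterministic, and plays the part of a variance. The vector $D(t)$ is the cost of evaluating the rates at $x_N$ instead of at $y$. By (2.5) and Lemma 2.1,
$$\|B(t)\|_{11}\le M':=M+LTe^{wT},\qquad\|D(t)\|_1\le\int_0^t\|\rho(y(s),x_N(s))\|_1\,ds.\tag{4.1}$$

The next lemma is the main step of the proof.

LEMMA 4.1. *Fix $t\le T$, $S\subset\mathbb Z_+$, $0<\theta\le1/2$ and $z>0$. Then, with probability at least $1-2e^{-z}$,*
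$$|y(t)[S]-x_N(t)[S]|\le4\theta B(t)[S]+4D(t)[S]+\frac{2z}{N\theta}.$$

PROOF. For $0\le s\le t$, let $u_s(i):=\sum_{j\in S}p_{ij}(t-s)\in[0,1]$, with $u_s(\Delta):=0$, and write
$$\langle v,u_s\rangle:=\sum_{i\ge0}v^iu_s(i)=(vP(t-s))[S].$$
Take $\sigma\in\{\theta,-\theta\}$, and define
$$\phi_s(\xi):=\prod_{i\ge0}\{1+\sigma u_s(i)\}^{\xi^i},\qquad\gamma_{ij}(s):=\frac{\sigma\{u_s(j)-u_s(i)\}}{1+\sigma u_s(i)}.$$
A transition $\xi\to\xi+e(j)-e(i)$ multiplies $\phi_s$ by $1+\gamma_{ij}(s)$. On the other hand, the backward equation $\partial_su_s(i)=-\sum_{j\in E\setminus\{i\}}\bar\alpha_{ij}\{u_s(j)-u_s(i)\}$ gives
$$\partial_s\log\phi_s(\xi)=-\sum_{i\ge0}\xi^i\sum_{j\in E\setminus\{i\}}\bar\alpha_{ij}\gamma_{ij}(s).$$
Thus, if $\mathcal A$ is the generator of $X_N$, all the terms involving $\bar\alpha$ cancel from $(\partial_s+\mathcal A)\phi_s$, leaving
$$(\partial_s+\mathcal A)\phi_s(\xi)=N\phi_s(\xi)G_s(N^{-1}\xi),\qquad G_s(v):=\sum_{i,j}R_{ij}(v)\gamma_{ij}(s).$$

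Consider the positive process
$$Z_s:=\phi_s(X_N(s))\exp\Big\{-N\int_0^sG_{s'}(y(s'))\,ds'\Big\},\qquad 0\le s\le t.$$
Until $X_N$ leaves a given finite subset of $\mathcal X$, the jump rates, $\phi$, $\partial_s\phi$ and $G$ are all bounded, and a jump at most doubles $\phi$. By Dynkin's formula, $Z$ stopped at the exit time is therefore a martingale. Letting the finite set increase to $\mathcal X$, nonexplosion and Fatou's lemma give $\mathbf EZ_t\le Z_0$.

Now $\log Z_0\le N\sigma\langle y(0),u_0\rangle$, and $\log\phi_t(X_N(t))=Ny(t)[S]\log(1+\sigma)$. Hence, by Markov's inequality, with probability at least $1-e^{-z}$,
$$y(t)[S]\log(1+\sigma)\le\sigma\langle y(0),u_0\rangle+\int_0^tG_s(y(s))\,ds+\frac zN.\tag{4.2}$$

It remains to center this inequality. Since $1+\sigma u_s(i)\ge1/2$, we have
$$|\gamma_{ij}(s)|\le2\theta\{u_s(i)+u_s(j)\},\qquad|\gamma_{ij}(s)-\sigma\{u_s(j)-u_s(i)\}|\le2\theta^2u_s(i).$$
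We use the first bound to replace $y$ by $x_N$ in $G_s$, and then the second to linearize. With $y$ and $x_N$ evaluated at time $s$, this gives
$$G_s(y)\le\sigma\langle F(x_N),u_s\rangle+2\theta^2\langle\rho(x_N),u_s\rangle+2\theta\langle\rho(y,x_N),u_s\rangle.$$
Insert this into (4.2). Because $y(0)=x_N(0)$, equation (3.2) shows that the terms with coefficient $\sigma$ add up to exactly $\sigma x_N(t)[S]$. Subtracting $x_N(t)[S]\log(1+\sigma)$ from both sides, and using $|\sigma-\log(1+\sigma)|\le\theta^2$, we find that
$$\{y(t)[S]-x_N(t)[S]\}\log(1+\sigma)\le2\theta^2B(t)[S]+2\theta D(t)[S]+\frac zN.$$
Since $\log(1+\sigma)$ has the sign of $\sigma$ and modulus at least $\theta/2$, the two choices of $\sigma$ give the lemma. □

We now add over the types, taking $\theta$ proportional to $j+1$ for type $j$, and pooling all the high types. For an integer $J\ge1$, let $H:=\{J,J+1,\ldots\}$, so that $|x_N(t)|[H]\le M/J$ by (3.3).

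LEMMA 4.2. *Fix $t\le T$, $J\ge1$ and $z>0$. Then, with probability at least $1-2(J+1)e^{-z}$,*
$$\varepsilon(t)\le\frac{2(M+M')}J+\frac{4zJ(2+\log J)}N+4\int_0^t\|\rho(y(s),x_N(s))\|_1\,ds.\tag{4.3}$$

PROOF. Since $y\ge0$,
$$\varepsilon(t)\le\sum_{j<J}|y^j(t)-x_N^j(t)|+|y(t)[H]-x_N(t)[H]|+\frac{2M}J.$$
Apply Lemma 4.1 to $S=\{j\}$ with $\theta=(j+1)/(2J)$, for each $j<J$, and to $S=H$ with $\theta=1/2$. These sets partition $\mathbb Z_+$, and in each case $\theta\le(i+1)/(2J)$ for all $i\in S$. Hence the terms in $B$ sum to at most $2\|B(t)\|_{11}/J$, and those in $D$ sum to $4\|D(t)\|_1$. The remaining terms sum to $(4z/N)(1+J\sum_{j=1}^Jj^{-1})$. The lemma now follows from (4.1). □

**5. The uniform approximation.** We apply Lemma 4.2 at the points $t_k:=kh$ of a fine grid, choosing
$$J:=\lceil N^{1/2}/\log N\rceil,\qquad h:=N^{-(2m_2+r+2)},\qquad z:=(2m_2+2r+3)\log N.$$
Note that $J\le N$. We also define the stopping time
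$$\tau:=\inf\{t\ge0:\|y(t)\|_1>M\}.$$
The letter $C$ denotes constants that do not depend on $N$, $k$ or $t$.

LEMMA 5.1. *Outside an event of probability $O(N^{-r})$, we have*
$$\varepsilon(t)\le3\varepsilon(t_k)+C/J$$
*for all $k$ and $t$ such that $t_k\le t<t_{k+1}$ and $t\le T\wedge\tau$.*

PROOF. Call a transition from $i$ to $j$ *low* if $i=\Delta$ or $i<J$. By (2.2) and Lemma 2.1 with $a=0$, the total rate of low transitions up to time $\tau$ is at most
$$NMm_1J^{m_2}+NL\le\Lambda:=(Mm_1+L)N^{m_2+1}.$$
By the strong Markov property, a given interval $(t_k,t_{k+1}]$ contains two low transitions at times not exceeding $\tau$ with probability at most $(\Lambda h)^2$. The probability that this happens for some $k$ with $t_k\le T$ is thus at most $(1+T/h)(\Lambda h)^2=O(N^{-r})$.

Suppose that it does not happen, and let $d:=X_N(t)-X_N(t_k)$. Only a low transition can increase the number of hosts, or decrease a coordinate with index below $J$. Hence $\sum_id^i\le1$ and $\sum_{i<J}(d^i)^-\le1$. Trivially, $\sum_{i\in H}(d^i)^-\le X_N(t_k)[H]$. It follows that
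$$\|d\|_1=\sum_id^i+2\sum_i(d^i)^-\le3+2X_N(t_k)[H].$$
Since $y(t_k)[H]\le\varepsilon(t_k)+M/J$, this gives
$$\|y(t)-y(t_k)\|_1\le2\varepsilon(t_k)+2M/J+3/N.$$
Also, $\|x_N(t)-x_N(t_k)\|_1\le CN^{-2}$ by (3.4). The triangle inequality completes the proof. □

PROOF OF THEOREM 3.1. By Lemma 4.2, inequality (4.3) holds at every $t_k\le T$, except on an event of probability at most
$$2(1+T/h)(J+1)e^{-z}=O(N^{-r}).$$
We discard this event and that of Lemma 5.1.

With our choice of $J$ and $z$, the first two terms in (4.3) are at most $CN^{-1/2}\log N$. For $s<T\wedge\tau$, Lemma 2.1 with $a=0$ gives $\|\rho(y(s),x_N(s))\|_1\le L\varepsilon(s)$. Combining (4.3) with Lemma 5.1, we thus have
$$\varepsilon(t)\le CN^{-1/2}\log N+12L\int_0^t\varepsilon(s)\,ds,\qquad0\le t\le T\wedge\tau.$$
By Gronwall's inequality, $\varepsilon(t)\le Ce^{12LT}N^{-1/2}\log N$ on this interval, and this is less than $1$ for large $N$. If $\tau\le T$, then $\|y(\tau)\|_1>M$, and (3.3) would force $\varepsilon(\tau)>1$. Hence $\tau>T$, and the bound holds on all of $[0,T]$. □

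REMARK. Nonnegativity of $x_N$ was not used, and it follows from the proof. Replacing $N$ and $X_N(0)$ by $kN$ and $kX_N(0)$ leaves $x_N$ unchanged. Letting $k\to\infty$ then exhibits $x_N(t)$ as an $\ell_1$-limit of nonnegative vectors. In particular, it does not matter how the rates are extended outside the nonnegative cone.

REMARK. The factor $\log N$ in Theorem 3.1 can be reduced to $\sqrt{\log N}$ by grouping the types. We borrow dyadic blocks from the study of empirical measures, as in Fournier and Guillin (2015), together with the union bound over subsets that is standard for multinomial vectors [van der Vaart and Wellner (1996), Appendix A.6].

Let $J=2^n$ be the least power of $2$ with $J\ge\sqrt{N/\log N}$. Put $I_0:=\{0\}$ and $I_k:=\{2^{k-1},\ldots,2^k-1\}$ for $1\le k\le n$. In the proof of Lemma 4.2, treat $H$ as before, but apply Lemma 4.1 to every subset of $I_k$, with $\theta=2^{k-2}/J$ and with $z+2^k$ in place of $z$. The total exceptional probability is at most $2(n+2)e^{-z}\le2(J+1)e^{-z}$.

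Now split each $I_k$ in two according to the sign of $y^i(t)-x_N^i(t)$, and add the corresponding inequalities. We still have $\theta\le(i+1)/(2J)$ for $i\in I_k$, so (4.3) holds with its middle term replaced by
$$\frac{4z}N+\frac{16J}N\sum_{k=0}^n(2^{-k}z+1)=O\big(\sqrt{\log N/N}\big).$$
The argument of this section is otherwise unchanged.

**6. Examples.** Since the assumptions are those of Barbour and Luczak (2008), all the models covered there are covered here. Our first example illustrates the conditions in their present form, and the second shows what accuracy is possible.

6.1. *Luchsinger's nonlinear model.* Under $W$, each parasite dies at rate $\mu$, and the load is reset to $0$ at rate $\kappa$. Loads never increase, so (2.1) holds with $w=0$, and (2.2) holds with $m_2=1$. The only state-dependent rates are
$$\alpha_{0j}(v)=\lambda\sum_{i\ge1}v^i\pi_{ij},\qquad j\ge1,\ v\ge0,$$
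where $(\pi_{ij},\ j\ge0)$ is the $i$-fold convolution of a distribution with finite mean $b$. As $\sum_j(j+1)\pi_{ij}=ib+1$, conditions (2.3) and (2.4) hold with $c\equiv\lambda\max\{1,b\}$. No higher moment of the infection distribution is needed.

6.2. *A pure death model.* Start with $N$ hosts of type $0$, and let $\bar\alpha_{0\Delta}=1$ be the only nonzero rate. Then $X_N^0(T)$ is binomial with parameters $N$ and $p=e^{-T}$, and $x_N^0(T)=p$. For $T>0$ and fixed $K>0$, the moderate deviation estimate for the binomial distribution [Feller (1968), Section VII.6] gives
$$\mathbf P\big[\varepsilon(T)>K\sqrt{\log N/N}\big]=N^{-K^2/\{2p(1-p)\}+o(1)}.$$
Hence the order $\sqrt{\log N/N}$ obtained in the last remark cannot be improved, if the exceptional probability is to be $O(N^{-1/2})$.
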